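# The Belorousski–Pandharipande relation from the uniqueness of the conjugate point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point of a genus 2 curve has only one hyperelliptic conjugate. On $\overline{\mathcal M}_{2,3}$ this fact becomes a three-term identity of codimension 2 cycles. We deduce from it the Belorousski–Pandharipande relation in the Chow ring, with all twenty coefficients, by multiplying out a product of two divisor classes.

## 1. Introduction

We work over $\mathbb C$, with rational Chow groups and stack fundamental classes. Throughout, $\{i,j,k\}=\{1,2,3\}$, and an unadorned $\sum$ runs over $k=1,2,3$.

### The relation

The boundary divisors of $\overline{\mathcal M}_{2,3}$ are:

- $D_k$, with a rational tail carrying $i,j$, and $D$, with a rational tail carrying all three markings;
- $S_k$, with two elliptic components carrying $\{k\}$ and $\{i,j\}$, and $S$, with two elliptic components, one of them unmarked;
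- $\delta_0$, with a nonseparating node.

Put $\delta_1=S+\sum S_k$. Each symbol below denotes the sum of the *distinct* codimension 2 classes of the given type.

| Symbol | Type |
|---|---|
| $T$ | $\sum DD_k$ |
| $P$ | $D$, with the cotangent class at the node on the genus 2 side |
| $P'$ | $D_k$, with the cotangent class at the marking $k$ |
| $P''$ | $D_k$, with the cotangent class at the node on the genus 2 side |
| $A_3,A_2,A_1$ | a chain elliptic–rational–elliptic with at least one end unmarked |
| $A'$ | the same chain with one marking on each component |
| $E,\ E',\ E''$ | $DS,\ \sum D_kS_k,\ \sum D_kS$ |
| $L_3,L_2,L_1,L_0$ | a nodal rational curve meeting an elliptic curve once |
| $B_3,B_2,B_1$ | a smooth rational curve meeting an elliptic curve twice |
| $G,\ G'$ | $D\delta_0,\ \sum D_k\delta_0$ |

The subscript of $A_m,L_m,B_m$ is the number of markings on the rational component. Each product of divisors in the table is a transverse intersection along a single stratum.

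**Theorem** (Belorousski–Pandharipande [BP, Theorem 1]). *The following nontrivial relation holds in $A^2(\overline{\mathcal M}_{2,3})$:*

$$
\begin{aligned}
0={}&-2T+6P+3P'-3P''+\tfrac65\,(A_3-A_2+2A_1-3A')\\
&+\tfrac35\,(-6E+3E'-2E'')+\tfrac1{20}(L_3-3L_2+3L_1-L_0)\\
&+\tfrac15\,(3B_3-3B_2+B_1)-\tfrac1{10}(3G+G').
\end{aligned}\tag{1}
$$

In [BP] each diagram is summed over all $3!$ labellings. It therefore equals six times our class for $P,A_3,E,L_3,L_0,B_3,G$, and twice our class otherwise. In that notation, twice (1) has the coefficients

$$
-2,\ 2,\ 3,\ -3,\ \tfrac25,\ -\tfrac65,\ \tfrac{12}5,\ -\tfrac{18}5,\ -\tfrac65,\ \tfrac95,\ -\tfrac65,\ \tfrac1{60},\ -\tfrac3{20},\ \tfrac3{20},\ -\tfrac1{60},\ \tfrac15,\ -\tfrac35,\ \tfrac15,\ -\tfrac1{10},\ -\tfrac1{10},
$$

which are those of [BP], in the same order. As there, *nontrivial* means that (1) is not a consequence of the basic genus 0 linear equivalence.

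### Earlier proofs

I know of three.

1. The original proof [BP] transports three relations from $\overline{\mathcal M}_{0,9}$ and one from $\overline{\mathcal M}_{0,8}$ through spaces of admissible double covers. This produces auxiliary loci defined by Weierstrass, conjugacy and linear equivalence conditions. Eliminating them also requires the class of the Weierstrass divisor and three divisor formulas in genus 1.
2. Arcara and Lee [AL] find the coefficients by solving a linear system of invariance constraints. The existence of the relation comes from Getzler's Betti number computation [G], so this proof is cohomological.
3. The relation follows from Pixton's 3-spin relations, after evaluating a graph sum and eliminating the extra $\kappa$ and $\psi$ terms. Those relations were proved in cohomology using the Givental–Teleman classification [PPZ], and in Chow using equivariant Gromov–Witten theory [J].

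Over smooth curves, the corresponding relation on the triple fibre product of the universal curve is due to Faber [F]; see [T]. It sees only the first four terms of (1).

### What is new

Let $H\subset\overline{\mathcal M}_{2,2}$ be the closure of the locus of smooth curves with conjugate markings, and let $\Delta\subset\overline{\mathcal M}_{2,2}$ be the rational tail divisor. Let $H_{ij}$ and $\Delta_{ij}=D_k+D$ be their pullbacks under the map forgetting $k$. Let $\beta_I$ be the stratum of type $B$ whose rational component carries the markings $I$. The proof rests on the identity

$$
H_{12}\cdot H_{13}=H_{12}\cdot\Delta_{23}+\beta_{123}. \tag{2}
$$

It says that two points conjugate to the same point coincide, except along one boundary stratum.

The contribution of this paper is the derivation of (1) from (2), which to my knowledge is new. It uses no admissible covers, Weierstrass loci, Betti numbers or virtual classes, and it does not assume Getzler's relation for $\psi_1\psi_2$. The only locus needed besides boundary strata is the divisor $H$. The whole calculation is written out in Section 4.

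Related ideas have appeared before. Landi [L] intersects divisors of conjugate pairs on stacks of smooth pointed hyperelliptic curves. Chen–Tarasca [ChT] and Cavalieri–Tarasca [CaT] compute classes by intersecting pullbacks of the Weierstrass divisor. The two formulas of Lemma 1 are also known: (a) is Mumford's [M], and (b) follows from [BP, Lemmas 5 and 6]. We prove both directly.

### Standard facts

Let $\mathbb E$ be the Hodge bundle, with Chern classes $\lambda=\lambda_1$ and $\lambda_2$. The *stable model* of a pointed curve is its image in $\overline{\mathcal M}_2$, and $q_m$ denotes the image of the marking $m$ on it. We identify $\overline{\mathcal M}_{2,1}$ with the universal curve $\mathcal C$, and write $\omega_m=q_m^*\psi$. We use the following classical facts [M], [ACG].

**(F1)** On $\overline{\mathcal M}_2$ we have $10\lambda=\delta_0+2\delta_1$ and $\lambda^2=2\lambda_2$.

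**(F2)** On $\overline{\mathcal M}_{0,4}$, each $\psi_m$ is the class of a point. On $\overline{\mathcal M}_{1,n}$, we have $\lambda=\delta_0/12$, and $\psi_m-\lambda$ is the sum of the divisors with $m$ on a rational tail. On $\overline{\mathcal M}_{2,2}$, we have $\psi_m=\omega_m+\Delta$.

**(F3)** The boundary has normal crossings. The normal class of a map gluing one node is minus the sum of the two cotangent classes at that node. A gluing map pulls $\lambda$ back to the sum of the $\lambda$ classes of the factors. Its degree onto its image is the number of automorphisms of the dual graph. A forgetful map pulls a stratum back to the sum of the distinct strata obtained by distributing the new markings.

**(F4)** The hyperelliptic involution $\iota$ extends to $\mathcal C$. Near a node, a versal family can be written as $xy=t$, with $\iota(x,y)=(-x,-y)$ if the node is separating and $\iota(x,y)=(y,x)$ if it is not. The base points of the dualizing sheaf of a stable genus 2 curve are exactly its separating nodes.

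## 2. Two Chern classes

Let $a,b,\ell_1,\ell_0$ be the strata of $\overline{\mathcal M}_{2,1}$ of types $A_1,B_1,L_1,L_0$. In $\mathcal C$, the strata $a$ and $b$ are the loci of separating and nonseparating nodes. Let $\sigma\subset\overline{\mathcal M}_{2,2}$ be the divisor of curves with an unmarked elliptic tail.

**Lemma 1.**

(a) *On $\overline{\mathcal M}_{2,1}$ we have $\psi^2-\lambda\psi+\lambda_2=a$.*

(b) *On $\overline{\mathcal M}_{2,2}$ we have $H=\omega_1+\omega_2-\lambda-\Delta-\sigma$.*

*Proof.* Consider a versal family near a curve $C_1\cup C_2$ with a separating node $xy=t$, where $C_1=\{y=0\}$. Choose a local frame $\eta_1,\eta_2$ of $\mathbb E$ such that, along $t=0$, the form $\eta_m$ is a nonzero regular differential on $C_m$ and is zero on the other component. Near the node the dualizing sheaf is generated by $dx/x=-dy/y$, and

$$
\eta_1=ux\,\frac{dx}{x},\qquad \eta_2=vy\,\frac{dx}{x}=t\,v\,\frac{dx}{x^2},
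$$

with $u,v$ units.

(a) By (F4), the evaluation map from $\mathbb E$ to the dualizing sheaf vanishes exactly along $a$. There it is given by $(ux,vy)$, so it vanishes transversally. Taking the second Chern class gives (a).

(b) The determinant $\eta_1(q_1)\eta_2(q_2)-\eta_2(q_1)\eta_1(q_2)$, formed with any local frame, defines a section of a line bundle of class $\omega_1+\omega_2-\lambda$. On a smooth curve with $q_1$ fixed, it is a differential in $q_2$ with divisor $q_1+\iota q_1$. So over $\mathcal M_2$ its divisor is $\Delta+H$.

Three boundary divisors remain.

- At a general point of $\delta_0$ the determinant is nonzero, since $\eta_1,\eta_2$ are independent on an irreducible curve.
- If $q_1\in C_1$ and $q_2\in C_2$ are general, the matrix is diagonal and invertible.
- If $q_1,q_2\in C_1$, the determinant is divisible by $t$. The restriction of $\eta_2/t$ to $C_1$ has a double pole at the node, so it is independent of $\eta_1|_{C_1}$. Hence the order of vanishing along $\sigma$ is exactly one. ∎

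Pulling (b) back to $\overline{\mathcal M}_{2,3}$ gives

$$
H_{ij}=(\omega_i+\omega_j-\lambda)-(D_k+D)-(S_k+S). \tag{3}
$$

## 3. Uniqueness of the conjugate point

**Proposition 2.** *Identity (2) holds.*

*Proof.* A forgetful map is flat with integral generic fibre, so $H_{ij}$ is reduced and irreducible. In particular it is the closure of its locus of smooth curves, and both intersections in (2) are proper. We compare them as cycles.

*Where $q_1$ is a smooth point.* The map $(q_1,q_2):\overline{\mathcal M}_{2,2}\to\mathcal C\times_{\overline{\mathcal M}_2}\mathcal C$ is an isomorphism over the pairs whose first point is smooth. There it identifies $H$ with the graph of $\iota$ and $\Delta$ with the diagonal. So on the open part of $\overline{\mathcal M}_{2,3}$ where $q_1$ is smooth, $H_{12}\cap H_{13}$ and $H_{12}\cap\Delta_{23}$ are the same closed substack, namely $\{\iota q_1=q_2=q_3\}$.

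*Where $q_1$ is a node.* This locus is the union of the codimension 2 strata of types $A$ and $B$ with marking 1 on the rational bridge. None of them lies in $\Delta_{23}$. If one lies in $H_{12}\cap H_{13}$, then $q_2=q_3=\iota q_1=q_1$ on it, so all three markings are on the bridge. This leaves $A_3$ and $\beta_{123}$.

Near a general point of either stratum, write

$$
q_1=(x_1,y_1),\qquad q_m=(z_mx_1,\ y_1/z_m)\quad(m=2,3)
$$

in the coordinates of (F4). Here $x_1,y_1$ are the smoothing parameters of the two nodes, and $1,z_2,z_3\in\mathbb C^*$ are the distinct positions of the markings on the bridge. The functions $x_1,y_1,z_2,z_3$ are part of a coordinate system, and the stratum is $x_1=y_1=0$. We read off the equation of $H_{1m}$ from the condition $q_m=\iota q_1$ on smooth curves.

- Near $A_3$ the equation is $z_m=-1$. So $H_{1m}$ does not contain $A_3$.
- Near $\beta_{123}$ the equation is $y_1=z_mx_1$. Since $z_2\ne z_3$, the equations for $m=2,3$ generate the ideal $(x_1,y_1)$. So $\beta_{123}$ occurs in $H_{12}\cdot H_{13}$ with multiplicity one. ∎

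**Corollary 3.** *In $A^2(\overline{\mathcal M}_{2,3})$,*

$$
H_{12}\cdot(H_{12}-H_{13}+\Delta_{23}+\omega_2)=\beta_{12}. \tag{4}
$$

*Proof.* Let $\rho:\overline{\mathcal M}_{2,3}\to\overline{\mathcal M}_{2,3}$ forget marking 3 and then replace marking 2 by a rational tail carrying 2 and 3. Then $\rho^*H_{12}=\rho^*H_{13}=H_{12}$, and the normal bundle formula gives $\rho^*\Delta_{23}=-\omega_2$.

The class $\beta_{12}+\beta_{123}$ is a pullback under forgetting 3, so $\rho^*$ fixes it. Also $\rho^*\beta_{12}=0$, because $\beta_{12}$ misses the image of $\rho$. Hence $\rho^*\beta_{123}=\beta_{12}+\beta_{123}$, and applying $\rho^*$ to (2) gives

$$
H_{12}(H_{12}+\omega_2)=\beta_{12}+\beta_{123}.
$$

Now subtract (2), in the form $H_{12}(H_{13}-\Delta_{23})=\beta_{123}$. ∎

## 4. Proof of the theorem

We show that (1) is the symmetrization of (4). Average (4) with its image under $1\leftrightarrow2$, substitute (3), and sum over the three pairs of markings. The result is

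$$
B_2=\sum\,(h_k-d_k-s_k)(h_k'+d_k'+s_k'), \tag{5}
$$

where

$$
\begin{aligned}
h_k&=\omega_i+\omega_j-\lambda, & d_k&=D_k+D, & s_k&=S_k+S,\\
h_k'&=\omega_i+\omega_j-\omega_k,\quad & d_k'&=D_i+D_j-D_k+D,\quad & s_k'&=\tfrac12(S_i+S_j)-S_k .
\end{aligned}
$$

We split the nine products in (5) into four groups.

### I. Terms with neither $d$ nor $s$

The mixed products $\omega_i\omega_j$ cancel, leaving

$$
\mathrm I=\sum h_kh_k'=\sum(2\omega_k^2-\lambda\omega_k).
$$

This can be computed on $\overline{\mathcal M}_{2,1}$. Applying (F2) on $\overline{\mathcal M}_{1,3}$ and on $\overline{\mathcal M}_{1,2}\times\overline{\mathcal M}_{1,1}$ gives

$$
(\psi-\lambda)\delta_0=2b+\ell_1,\qquad(\psi-\lambda)\delta_1=2a-\tfrac1{12}\ell_0 .
$$

In the first formula the marking bubbles off with one branch of the node, with the other, or with both. In the second, the factor 2 is the number of automorphisms of the graph of $a$. By Lemma 1(a) and (F1),

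$$
2\psi^2-\lambda\psi=2a+\lambda(\psi-\lambda)=\tfrac{12}5a+\tfrac15b+\tfrac1{10}\ell_1-\tfrac1{60}\ell_0 .
$$

Pull back by the three maps $q_k$ and add. The strata $a,b,\ell_1$ contribute once for each marking on the rational component, and $\ell_0$ once for each marking on the elliptic component. Thus

$$
\begin{aligned}
\mathrm I={}&\tfrac{12}5(3A_3+2A_2+A_1+A')+\tfrac15(3B_3+2B_2+B_1)\\
&+\tfrac1{60}(18L_3+11L_2+4L_1-3L_0).
\end{aligned}\tag{6}
$$

### II. Terms with $d$ but not $s$

Collecting coefficients,

$$
\begin{aligned}
\mathrm{II}&=\sum(h_kd_k'-d_kh_k'-d_kd_k')\\
&=\sum(3\omega_k-\omega_i-\omega_j)D_k+\sum\omega_kD+\sum D_k^2-3D^2-2T-\lambda\Big(3D+\sum D_k\Big).
\end{aligned}
$$

On $D_k\cong\overline{\mathcal M}_{2,2}$ and $D\cong\overline{\mathcal M}_{2,1}\times\overline{\mathcal M}_{0,4}$, facts (F2) and (F3) give

$$
\sum\omega_kD_k=P'-T,\qquad\sum(\omega_i+\omega_j)D_k=2(P''-T),\qquad\sum D_k^2=-P'',
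$$

$$
\omega_kD=P,\qquad D^2=-P-\tfrac13T .
$$

Markings on a common rational tail lie on the same side of a node separating two genus 1 curves. Hence

$$
DS_k=0,\qquad D_kS_i=0\quad(i\neq k). \tag{7}
$$

Using (7) and $10\lambda=\delta_0+2\delta_1$ for the last term of $\mathrm{II}$, we obtain

$$
\mathrm{II}=-2T+6P+3P'-3P''-\tfrac1{10}(3G+G')-\tfrac15(3E+E'+E''). \tag{8}
$$

### III. Terms with both $d$ and $s$

By (7),

$$
\mathrm{III}=-\sum(d_ks_k'+s_kd_k')=-3E+2E'-E''. \tag{9}
$$

### IV. Terms with $s$ but not $d$

Since $\sum s_k'=0$,

$$
\begin{aligned}
\mathrm{IV}&=\sum(h_ks_k'-s_kh_k'-s_ks_k')\\
&=2\sum\omega_kS_k-\tfrac32\sum(\omega_i+\omega_j)S_k-\sum\omega_kS+\sum S_k^2-\sum S_iS_j .
\end{aligned}
$$

Write $[I|J|K]$ for the gluing pushforward of the chain elliptic–rational–elliptic with marking sets $I,J,K$. This is the class of the stratum, except that $[\varnothing|123|\varnothing]=2A_3$.

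Consider the divisor whose two elliptic components carry $I$ and $I^c$, and let $L(I)$ be the stratum where the first component becomes nodal. By (F2), the cotangent class at the node on the side of $I$ pushes forward to

$$
\tfrac1{12}L(I)+\sum_{\varnothing\ne J\subseteq I}[\,I\setminus J\,|\,J\,|\,I^c\,].
$$

For $m\in I$, the class $\omega_m$ is the pullback of $\psi_m$ from $\overline{\mathcal M}_{1,\{m,\text{node}\}}$. It therefore pushes forward to the same expression with the sum restricted to $J\ni m$. Together with (F3), these two rules give

$$
\begin{aligned}
\sum\omega_kS_k&=\tfrac1{12}L_1+A_1,\\
\sum(\omega_i+\omega_j)S_k&=\tfrac16L_2+2A_2+2A',\\
\sum\omega_kS&=\tfrac14L_3+6A_3+2A_2+A_1,\\
-\sum S_k^2&=\tfrac1{12}(L_1+L_2)+A_2+A_1+2A'.
\end{aligned}
$$

Finally $S_iS_j=[\,i\,|\,k\,|\,j\,]$, so $\sum S_iS_j=A'$. Therefore

$$
\mathrm{IV}=-6(A_3+A_2+A')+\tfrac1{60}(-15L_3-20L_2+5L_1). \tag{10}
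$$

### Conclusion

Equation (5) says that $\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}-B_2=0$. By (8) and (9),

$$
\mathrm{II}+\mathrm{III}=-2T+6P+3P'-3P''+\tfrac35(-6E+3E'-2E'')-\tfrac1{10}(3G+G').
$$

By (6) and (10),

$$
\begin{aligned}
\mathrm I+\mathrm{IV}-B_2={}&\tfrac65(A_3-A_2+2A_1-3A')+\tfrac1{20}(L_3-3L_2+3L_1-L_0)\\
&+\tfrac15(3B_3-3B_2+B_1).
\end{aligned}
$$

The sum of these two expressions is the right side of (1), so (1) holds.

It remains to check nontriviality. The genus 0 equivalence yields a codimension 2 relation only on a boundary divisor having a rational component with at least four special points. The only such divisor is $D$, where it identifies the three summands of $T$. Since (1) has nonzero coefficients on other classes, it is not a consequence of these identifications. ∎
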